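\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Real-rooted polynomials as chain polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bell and Skandera raised the problem of realizing real-rooted integer polynomials as $f$-polynomials. Sam and VandeBogert have studied the parallel problem for Hilbert series of Koszul algebras.

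We consider realization by unit interval orders, posets, flag complexes and algebras with a quadratic Gr\"obner basis. We show that $\prod_{i=1}^d(1+\theta_it)\in\Z[t]$ is the chain polynomial of a unit interval order as soon as the numbers $\sqrt{\theta_i}$ are separated from each other and from zero by a constant depending only on $d$. For $d\geq5$ this is best possible up to the constant. It follows that in every fixed degree almost all real-rooted polynomials occur in all four classes. Each class contains all real-rooted polynomials of degree $d$ exactly when $d\leq2$.
\end{abstract}

\section{Introduction}\label{intro}

In \cite{bs}, Bell and Skandera considered polynomials
\begin{equation}\label{poly}
P(t)=1+a_1t+\dots+a_dt^d=\prod_{i=1}^d(1+\theta_it),\qquad \theta_1\geq\dots\geq\theta_d>0,
\end{equation}
with integer coefficients. We call such a polynomial {\it real-rooted} and the $\theta_i$ its {\it inverse roots}, and we write $\cR_{n,d}$ for the set of these polynomials with $a_1=n$. Bell and Skandera proved that $P$ is the $f$-polynomial of a multicomplex. They conjectured that it is the $f$-polynomial of a simplicial complex, and showed that this can fail only finitely often in each degree. Further results are due to Mu-Welker \cite{mw}, and the version for balanced complexes is the subject of the recent preprint \cite{bal}.

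Bell and Skandera also set $\cR_{n,d}$ beside much smaller classes of $f$-polynomials, down to the chain polynomials of unit interval orders. By Skandera-Reed \cite{sr}, these are the same as the chain polynomials of $(3+1)$-free posets. They are real-rooted by work of Gasharov \cite{gash} and Stanley \cite{stan}, which Chudnovsky-Seymour \cite{cs} extended to independence polynomials of claw-free graphs. For this class, then, the realization problem asks for a converse: apart from real-rootedness, what restricts the chain polynomial of a $(3+1)$-free poset?

There is an algebraic counterpart. According to Sam-VandeBogert \cite[Theorem 1.1]{sv}, every integer P\'olya frequency sequence beginning with $1$, and so every real-rooted polynomial, is the Hilbert series of a Koszul algebra. The most concrete Koszul algebras are the PBW algebras of Priddy \cite{priddy}, those with a quadratic Gr\"obner basis, and one would like to know when these suffice.

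\medskip

Let $\cU_{n,d}$, $\cP_{n,d}$, $\cF_{n,d}$ and $\cH_{n,d}$ be the sets of polynomials of degree $d$ with linear coefficient $n$ that come from unit interval orders, posets, flag complexes and PBW algebras respectively. We have
$$\cU_{n,d}\subseteq\cP_{n,d}\subseteq\cF_{n,d}\cap\cH_{n,d}\qquad\mbox{and}\qquad\cU_{n,d}\subseteq\cR_{n,d}.$$
Our aim is to locate $\cR_{n,d}$ among these sets. The principal result, Theorem~\ref{uio}, gives a constant $C=C(d)$ such that $P$ lies in the smallest class $\cU_{n,d}$ whenever
$$\sqrt{\theta_i}-\sqrt{\theta_{i+1}}\geq C\qquad(1\leq i\leq d,\ \theta_{d+1}=0).$$
In this range, real-rootedness is therefore the only restriction. Corollary~\ref{count} deduces that for fixed $d$ and $n\to\infty$,
$$|\cU_{n,d}|\sim|\cR_{n,d}|\sim\frac{1!\,2!\cdots(d-1)!}{2^{d(d-1)/2}\,(D-1)!}\;n^{D-1},\qquad D=\frac{d(d+1)}2.$$
For general posets much less separation is needed. By Theorem~\ref{poset}, if the $\theta_i$ are of comparable size, it is enough that their differences exceed a constant.

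Some hypothesis of this kind is necessary. Proposition~\ref{sharp} shows that for $d\geq5$ the square root scale in Theorem~\ref{uio} is the true one, and that there are real-rooted chain polynomials which come from no $(3+1)$-free poset. Theorem~\ref{nonflag} gives in each degree $d\geq3$ infinitely many real-rooted polynomials outside $\cF_{n,d}\cup\cH_{n,d}$, one of them being $1+13t+43t^2+5t^3$. The following table collects these results.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c}
Unit interval orders & Posets, flag complexes, PBW algebras\\
\hline\hline
Every $P$ occurs iff $d\leq2$ & Every $P$ occurs iff $d\leq2$\\
\hline
Almost every $P$ occurs & Almost every $P$ occurs\\
\hline
$\sqrt{\theta_i}-\sqrt{\theta_{i+1}}\geq C$ suffices & $\theta_i-\theta_{i+1}\geq C$ suffices if $\theta_1/\theta_d$ is bounded\\
\hline
Obstructed by tridiagonality & Obstructed by triangle counts\\
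\hline
\end{tabular}
\end{center}
\medskip

\begin{rem}
We do not characterize the four classes exactly when the inverse roots cluster, and we have not tried to optimize the constants.
\end{rem}

In Section~\ref{heights} we attach a quiver to a height function on a poset, and express the chain polynomial through the Hessenberg matrix that counts paths in this quiver. Section~\ref{paths} shows that all integer Hessenberg matrices in a certain region arise in this way. In Section~\ref{realize} we find a real matrix in that region with eigenvalues $\theta_i$ and conjugate it to an integer matrix without leaving the region. Section~\ref{obstructions} contains the negative results.

\section{Height functions and Hessenberg matrices}\label{heights}

All posets are finite. The {\it chain polynomial} of a poset $X$ is $f_X(t)=\sum_c t^{|c|}$, summed over all chains $c$, including the empty one. We call $X$ a {\it unit interval order} if there is a function $\pi:X\to\R$, not necessarily injective, such that $x\prec y$ exactly when $\pi(y)\geq\pi(x)+1$.

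The $f$-polynomial of a flag complex counts the cliques of a graph by size. A PBW algebra has the Hilbert series of an algebra with quadratic monomial relations (see \cite[Chapter 4]{pp}), and in positive degree this series counts the walks in a directed graph by their number of vertices. Chains in $X$ are the cliques of its comparability graph, and they are also the walks in the directed graph $\prec$. Hence $\cP_{n,d}\subseteq\cF_{n,d}\cap\cH_{n,d}$.

\begin{defn}
A {\it height function} on a poset $X$ is a map $h:X\to\{1,\dots,d\}$ such that
\begin{enumerate}
\item $x\prec y$ implies $h(x)<h(y)$,
\item $h(y)\geq h(x)+2$ implies $x\prec y$.
\end{enumerate}
Its fibres $X_i=h^{-1}(i)$ are the {\it layers}. The quiver $Q_h$ has vertex set $X$ and an arrow $x\to y$ whenever $h(y)=h(x)+1$ and $x\not\prec y$.
\end{defn}

Any choice of layers and of arrows between consecutive layers defines a poset with a height function. Transitivity is automatic, because $x\prec y\prec z$ forces $h(z)\geq h(x)+2$.

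By a {\it Hessenberg matrix} we shall mean a real $d\times d$ matrix $W=(w_{ij})$ with $w_{i+1,i}=1$ and $w_{ij}=0$ for $i>j+1$. The permutations that contribute to its characteristic polynomial are products of cycles on intervals, so
\begin{equation}\label{det}
\det(x-W)=\sum\ \prod_{\{i\}}(x-w_{ii})\prod_{[i,j],\ i<j}(-w_{ij}).
\end{equation}
Here the sum is over the $2^{d-1}$ partitions of $\{1,\dots,d\}$ into intervals, and the products are over the parts.

Given a height function, let $W_h$ be the Hessenberg matrix whose entry $w_{ij}$, for $i\leq j$, is the number of paths in $Q_h$ from $X_i$ to $X_j$. In particular $w_{ii}=|X_i|$.

\begin{lemma}\label{chains}
We have $f_X(t)=\det(1+tW_h)$.
\end{lemma}

\begin{proof}
We use the usual inclusion-exclusion for sequences with forbidden adjacent pairs, as in \cite{csv}. A sequence $x_1,\dots,x_k$ of strictly increasing heights is a chain if and only if no consecutive pair is an arrow. Thus $f_X(t)$ is the sum over all such sequences of $t^k\prod_s(1-[x_s\to x_{s+1}])$, where the bracket is $1$ for an arrow and $0$ otherwise.

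Expanding the product cuts the sequence into paths of $Q_h$ that occupy disjoint intervals of heights. So $f_X(t)$ is the sum, over all families of disjoint intervals $[i,j]$ with $i\leq j$, of $\prod(-1)^{j-i}w_{ij}t^{j-i+1}$. Comparison with (\ref{det}) gives $x^df_X(-1/x)=\det(x-W_h)$.
\end{proof}

To realize $P$, we therefore look for a matrix of path counts with eigenvalues $\theta_i$. We need two facts about Hessenberg matrices. The first says that if the entries above the diagonal are not too large, then we can prescribe the eigenvalues by adjusting the diagonal.

Given real numbers $\lambda_1,\dots,\lambda_d$ and positive numbers $\sigma_1,\dots,\sigma_d$, put
\begin{equation}\label{delta}
\Delta_{ll}=\sigma_l,\qquad \Delta_{lk}=\tfrac12|\lambda_l-\lambda_k|\quad(k\neq l).
\end{equation}

\begin{lemma}\label{diagonal}
Suppose that $\sigma_k\leq\Delta_{lk}$ for all $k,l$. Let real numbers $w_{ij}$, $i<j$, be given such that
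$$|w_{ij}|\leq2^{-d}\prod_{k=i}^j\Delta_{lk}\qquad\mbox{for all $l$.}$$
Then there are diagonal entries with $|w_{kk}-\lambda_k|\leq\sigma_k$ for which the Hessenberg matrix $(w_{ij})$ has eigenvalues $\lambda_1,\dots,\lambda_d$.
\end{lemma}

\begin{proof}
For $y$ in the box $\prod_k[\lambda_k-\sigma_k,\lambda_k+\sigma_k]$, let $W(y)$ be the matrix with diagonal $y$. If $k\neq l$, then $|\lambda_l-y_k|\geq2\Delta_{lk}-\sigma_k\geq\Delta_{lk}>0$. Hence
$$\Phi_l(y)=\det(\lambda_l-W(y))\Big/\prod_{k\neq l}(\lambda_l-y_k)$$
is continuous on the box.

On the two faces $y_l=\lambda_l\pm\sigma_l$, the bound $|\lambda_l-y_k|\geq\Delta_{lk}$ holds for $k=l$ as well. On these faces, divide (\ref{det}) at $x=\lambda_l$ by $\prod_k(\lambda_l-y_k)$. The partition into singletons contributes $1$, and each of the other $2^{d-1}-1$ partitions contributes at most $2^{-d}$ in absolute value. So $\Phi_l$ has the sign of $\lambda_l-y_l$ on both faces.

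The Poincar\'e-Miranda theorem \cite{kulpa} says that $d$ continuous functions on a $d$-dimensional box have a common zero if the $l$th function has opposite signs on the $l$th pair of opposite faces. At such a zero, the $d$ distinct numbers $\lambda_l$ are eigenvalues of $W(y)$.
\end{proof}

The second fact lets us round a matrix without changing its eigenvalues. It combines the companion normal form, which is the type A case of Kostant's cross-section \cite{kostant}, with Hermite's size reduction of a lattice basis.

\begin{lemma}\label{round}
There is a constant $\kappa=\kappa(d)$ with the following property. Every Hessenberg matrix $W$ with characteristic polynomial in $\Z[x]$ is similar to an integer Hessenberg matrix $W'$ such that $|w'_{ii}-w_{ii}|\leq\kappa$ and, for all $i<j$ and all $\lambda\in\R$,
$$|w'_{ij}-w_{ij}|\leq\kappa\Big(1+\max_{i\leq k\leq j}|w_{kk}-\lambda|+\max_{\substack{i\leq k<l\leq j\\(k,l)\neq(i,j)}}|w_{kl}|\Big).$$
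An empty maximum is taken to be zero.
\end{lemma}

\begin{proof}
Let $\mathbf{e}$ be the first standard basis vector. The vectors $\mathbf{e},W\mathbf{e},\dots,W^{d-1}\mathbf{e}$ are the columns of an upper unitriangular matrix $g$. By the Cayley-Hamilton theorem, $g^{-1}Wg$ is the companion matrix of the characteristic polynomial, and so has integer entries.

For each $j$, subtract from the $j$th column of $g$ suitable integer multiples of columns $j-1,\dots,1$, in that order. This gives an integer upper unitriangular matrix $\gamma$ such that the entries of $u=g\gamma$ above the diagonal lie in $[-\frac12,\frac12]$. The entries of $u$ and $u^{-1}$ are then bounded in terms of $d$, and $W'=u^{-1}Wu=\gamma^{-1}(g^{-1}Wg)\gamma$ is an integer matrix. Its entries are
$$w'_{ij}=\sum_{k\geq i,\ l\leq j}(u^{-1})_{ik}\,w_{kl}\,u_{lj}.$$
This formula shows that $W'$ is Hessenberg. For $i\leq j$, the term $(k,l)=(i,j)$ is $w_{ij}$, the terms with $k=l+1$ are bounded, and every other non-zero term has $i\leq k\leq l\leq j$. This gives the estimate on the diagonal. For $i<j$ we may first replace $W$ by $W-\lambda$, which changes neither $w_{ij}$ nor $w'_{ij}$, and the second estimate follows.
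\end{proof}

\section{Posets with prescribed path counts}\label{paths}

The error that Lemma~\ref{round} makes in an entry is controlled by the entries closer to the diagonal. We therefore want a family of posets in which the number of paths with $m$ arrows can vary freely on a scale that grows rapidly with $m$. In the next proposition the rate of growth is $H$, and it is essential that $\delta$ does not depend on $H$.

\begin{propo}\label{cone}
For each $d\geq2$ there is a $\delta\in(0,1)$ such that, for each integer $H\geq1$, there are numbers $T_0\geq1$ and $0<b_m\leq(d^2H)^m$, $1\leq m<d$, with the following property. Let $W$ be an integer Hessenberg matrix and let $T_1,\dots,T_d\geq T_0$ be real numbers such that
$$w_{ii}\geq(1-\delta)T_i\qquad\mbox{and}\qquad|w_{i,i+m}-b_mT_i|\leq\delta H^mT_i\quad(1\leq m\leq d-i).$$
Then $W=W_h$ for a height function on some poset. If moreover $w_{ii}\leq(1+\delta)T_i$ for all $i$, the poset can be taken to be a unit interval order.
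\end{propo}

\begin{proof}
Put $r=dH$ and $R=(d-1)r$. The layer $X_i$ will consist of elements of three kinds:
\begin{enumerate}
\item one {\it light} element with label $u$ for each $1\leq u\leq R$,
\item $c_i(v)$ {\it heavy} elements with label $R+v$ for each $1\leq v\leq r$,
\item some unlabelled elements, which meet no arrow.
\end{enumerate}
We draw an arrow from an element of $X_i$ with label $u$ to an element of $X_{i+1}$ with label $u'$ exactly when $u'\leq u-r$. Since labels are at most $R+r=dr$, every arrow ends at a light element. Thus the $i$th row of $W_h$ depends only on the choices made in $X_i$, and we may treat the rows separately.

\medskip
\noindent Claim 1: If there are no unlabelled elements, the poset is a unit interval order.

Place an element of $X_i$ with label $u$ at $i+((r-1)i+u)/(dr)$. Positions in one layer differ by less than $1$, and moving up two or more layers increases the position by at least $1$. From label $u$ in $X_i$ to label $u'$ in $X_{i+1}$, the position increases by $1+(r-1+u'-u)/(dr)>0$. This is at least $1$ exactly when $u'>u-r$, that is, when there is no arrow.

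\medskip

For $1\leq m<d$, a path with $m$ arrows starting at the label $u_0=R+v$ is a sequence $u_1,\dots,u_m$ of positive integers with $u_k\leq u_{k-1}-r$. Setting $z_k=u_k-(m-k)r$ turns this condition into $u_0-mr\geq z_1\geq\dots\geq z_m\geq1$, where $u_0-mr\geq1$. So the number of such sequences is
$$p_m(v)=\binom{v+R-mr+m-1}{m},\qquad 1\leq p_m(v)\leq(dr)^m=(d^2H)^m.$$
Put $p_0=1$ and $\mathbf{p}(v)=(p_0(v),\dots,p_{d-1}(v))\in\Z^d$. As $p_m$ is a polynomial of degree $m$ with leading coefficient $1/m!$, Vandermonde's formula gives
\begin{equation}\label{vandermonde}
\det\big(\mathbf{p}(1),\mathbf{p}(1+a),\dots,\mathbf{p}(1+(d-1)a)\big)=a^{d(d-1)/2}.
\end{equation}
Let $v_s=1+sH$ for $0\leq s<d$, and define $b_m=\frac1d\sum_sp_m(v_s)$ for $0\leq m<d$.

By (\ref{vandermonde}), the matrix $(H^{-m}p_m(v_s))_{m,s}$ has determinant $1$. Its entries are bounded by $d^{2d}$, so the operator norm of its inverse for the maximum norm is at most some $\Lambda\geq1$ depending only on $d$. We set $\delta=1/(2d\Lambda)$. For the rest of the proof, $O(1)$ denotes a quantity bounded in terms of $d$ and $H$.

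\medskip
\noindent Claim 2: Let $\mathbf{m}=(M_0,\dots,M_{d-1})\in\Z^d$ satisfy $|M_m-b_mT|\leq\delta H^mT+O(1)$ for all $m$. If $T$ is large enough in terms of $d$ and $H$, then $\mathbf{m}=\sum_{v=1}^rc(v)\mathbf{p}(v)$ with non-negative integers $c(v)$.

We follow the standard argument that a semigroup contains the lattice points deep inside its cone \cite{khov}. By (\ref{vandermonde}) with $a=1$, the vectors $\mathbf{p}(1),\dots,\mathbf{p}(d)$ form a basis of $\Z^d$. Choose an integer $K=O(1)$ such that every lattice point of the parallelepiped $\sum_s[0,1]\,\mathbf{p}(v_s)$ has all its coordinates in this basis at least $-K$. Write
$$\mathbf{m}-K\sum_{v=1}^d\mathbf{p}(v)=\sum_sx_s\,\mathbf{p}(v_s),\qquad x_s\in\R.$$
The vector $(b_mT)_m$ has all coordinates equal to $T/d$ in the basis $\mathbf{p}(v_s)$. Hence
$$x_s\geq T/d-\Lambda\delta T-O(1)=T/(2d)-O(1),$$
which is non-negative for large $T$. The vector $\sum_s(x_s-\lfloor x_s\rfloor)\mathbf{p}(v_s)$ is a lattice point of the parallelepiped, so it equals $\sum_{v=1}^dk_v\mathbf{p}(v)$ with integers $k_v\geq-K$. The claim follows from
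$$\mathbf{m}=\sum_s\lfloor x_s\rfloor\,\mathbf{p}(v_s)+\sum_{v=1}^d(K+k_v)\,\mathbf{p}(v).$$

\medskip

Now fix $i$ and let $N_i=\min(w_{ii},\lfloor(1+\delta)T_i\rfloor)$. Put $M_0=N_i-R$. For $1\leq m\leq d-i$, let $M_m$ be $w_{i,i+m}$ minus the number of paths with $m$ arrows that start at a light element of $X_i$; this number of paths is $O(1)$. For $m>d-i$, put $M_m=\lfloor b_mT_i\rfloor$.

If $T_0$ is large enough, Claim 2 with $T=T_i$ provides multiplicities $c_i(v)$. With these heavy elements and $w_{ii}-N_i$ unlabelled ones, the $i$th row of $W_h$ is that of $W$. Finally, if $w_{ii}\leq(1+\delta)T_i$ for all $i$, then $N_i=w_{ii}$ and Claim 1 applies.
\end{proof}

\section{Realizing real-rooted polynomials}\label{realize}

Both realization theorems come from the following criterion. The numbers $\Delta_{lk}$ are those of (\ref{delta}).

\begin{propo}\label{criterion}
For $d\geq2$ and $M\geq1$ there is a constant $B=B(d,M)\geq1$ with the following property. Let $\lambda_1,\dots,\lambda_d$ be the inverse roots of $P\in\cR_{n,d}$ in some order. Suppose there are numbers $\sigma_i\geq1$ and $T_1\geq\dots\geq T_d$ such that
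\begin{enumerate}
\item $\sigma_k\leq\Delta_{lk}$ for all $k,l$,
\item $BT_i\leq\Delta_{li}\Delta_{l,i+1}$ for all $l$ and all $i<d$,
\item $|\lambda_k-\lambda_i|\leq MT_i$ for all $k\geq i$,
\item $B\sigma_i\leq T_i\leq\lambda_i$ for all $i$.
\end{enumerate}
Then $P\in\cP_{n,d}$. If $T_i=\lambda_i$ for all $i$, then $P\in\cU_{n,d}$.
\end{propo}

\begin{proof}
Take $\kappa$ from Lemma~\ref{round} and $\delta$ from Proposition~\ref{cone}. Choose an integer $H\geq\kappa(M+2+d^{2d})/\delta$, and let $b_m$ and $T_0$ be the numbers that Proposition~\ref{cone} attaches to $H$. Put
$$B=\max\big(T_0,\ (1+\kappa)/\delta,\ 2^db_1,\dots,2^db_{d-1}\big).$$

Set $w_{ij}=b_{j-i}T_i$ for $i<j$. By condition 1, all $\Delta_{lk}$ are at least $1$, so condition 2 gives $w_{ij}\leq2^{-d}\prod_{k=i}^j\Delta_{lk}$. Lemma~\ref{diagonal} completes these entries to a Hessenberg matrix $W$ with $|w_{kk}-\lambda_k|\leq\sigma_k$ and $\det(1+tW)=P(t)$. Its characteristic polynomial has integer coefficients, so Lemma~\ref{round} yields a similar integer Hessenberg matrix $W'$.

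We check the hypotheses of Proposition~\ref{cone} for $W'$. By condition 4, we have $T_i\geq B\geq T_0$ and
$$|w'_{ii}-\lambda_i|\leq\sigma_i+\kappa\leq(1+\kappa)T_i/B\leq\delta T_i.$$
So $w'_{ii}\geq(1-\delta)T_i$, and $w'_{ii}\leq(1+\delta)T_i$ when $T_i=\lambda_i$.

Next let $j=i+m$ with $m\geq1$. For $i\leq k\leq j$ we have $|w_{kk}-\lambda_i|\leq\sigma_k+MT_i\leq(M+1)T_i$. For a proper subinterval $[k,l]$ of $[i,j]$ with $k<l$ we have $w_{kl}\leq(d^2H)^{m-1}T_i$. Lemma~\ref{round} with $\lambda=\lambda_i$ now gives
$$|w'_{ij}-b_mT_i|\leq\kappa(M+2+d^{2d})H^{m-1}T_i\leq\delta H^mT_i.$$
Hence $W'=W_h$ for a poset $X$ of the required kind, and $f_X=P$ by Lemma~\ref{chains}.
\end{proof}

\begin{theorem}\label{uio}
For each $d$ there is a constant $C$ such that every real-rooted polynomial {\rm(\ref{poly})} with
$$\sqrt{\theta_i}-\sqrt{\theta_{i+1}}\geq C\qquad(1\leq i\leq d,\ \theta_{d+1}=0)$$
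is the chain polynomial of a unit interval order.
\end{theorem}

\begin{proof}
For $d=1$ take an antichain. For $d\geq2$ let $B=B(d,1)$ and $C=4B$. We apply Proposition~\ref{criterion} with $\lambda_i=T_i=\theta_i$ and $\sigma_i=\sqrt{\theta_i}$. Condition 3 is clear, and condition 4 holds because $\sigma_i\geq C$. For $k\neq l$ we have
$$\Delta_{lk}=\tfrac12|\sigma_l-\sigma_k|(\sigma_l+\sigma_k)\geq\tfrac C2(\sigma_l+\sigma_k).$$
This gives condition 1, and shows that $\Delta_{lk}\geq\sigma_l$ for all $k$.

It remains to check condition 2. If $l=i$, then $\Delta_{ii}\Delta_{i,i+1}\geq\frac C2\sigma_i^2\geq BT_i$. If $l\neq i$, then $|\sigma_i-\sigma_l|$ and $\sigma_l$ are both at least $C$, and their sum is at least $\sigma_i$. Their product is therefore at least $C\sigma_i/2$, and
$$\Delta_{li}\Delta_{l,i+1}\geq\tfrac12\sigma_i\,|\sigma_i-\sigma_l|\,\sigma_l\geq\tfrac C4\sigma_i^2=BT_i,$$
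as required.
\end{proof}

A general poset may have unlabelled elements, so $T_i$ can be much smaller than $\lambda_i$. To make use of this, we list the inverse roots alternately from the two ends.

\begin{theorem}\label{poset}
For each $d$ and each $M\geq1$ there is a constant $C$ such that every real-rooted polynomial {\rm(\ref{poly})} with
$$\theta_1\leq M\theta_d\qquad\mbox{and}\qquad\theta_i-\theta_{i+1}\geq C\quad(1\leq i<d)$$
is the chain polynomial of a poset. In particular, it is the $f$-polynomial of a flag complex and the Hilbert series of a PBW algebra over any field.
\end{theorem}

\begin{proof}
Assume $d\geq2$, and let $B=B(d,M)$ and $C=8B^2M$. Take
$$(\lambda_1,\lambda_2,\lambda_3,\lambda_4,\dots)=(\theta_1,\theta_d,\theta_2,\theta_{d-1},\dots),$$
so that $\lambda_i$ and $\lambda_{i+1}$ are the two extreme members of $\{\lambda_i,\dots,\lambda_d\}$. Put $D_i=|\lambda_i-\lambda_{i+1}|$ for $i<d$ and $D_d=D_{d-1}$. Then $D_1\geq\dots\geq D_d\geq C$.

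We apply Proposition~\ref{criterion} with $T_i=D_i/M$ and $\sigma_i=4B$. Condition 1 holds because $C\geq8B$, and condition 3 holds by the choice of the order. Condition 4 follows from $4B^2\leq C/M\leq T_i\leq\theta_1/M\leq\theta_d$. Finally, for any $l$, one of $\lambda_i$ and $\lambda_{i+1}$ is at distance at least $D_i/2$ from $\lambda_l$. So one of $\Delta_{li}$ and $\Delta_{l,i+1}$ is at least $D_i/4$, while the other is at least $4B$. This gives condition 2.
\end{proof}

We draw two consequences of Theorem~\ref{uio}.

\begin{coro}\label{count}
Fix $d\geq2$ and let $D=d(d+1)/2$. As $n\to\infty$,
$$|\cU_{n,d}|\sim|\cR_{n,d}|\sim\gamma_d\,n^{D-1},\qquad\gamma_d=\frac{1!\,2!\cdots(d-1)!}{2^{d(d-1)/2}\,(D-1)!}.$$
\end{coro}

\begin{proof}
For $\epsilon\geq0$, let $\Sigma_\epsilon$ be the set of $x\in\R^d$ with $\sum x_i=1$ and $x_i-x_{i+1}\geq\epsilon$ for $1\leq i\leq d$, where $x_{d+1}=0$. Let $\Omega_\epsilon\subset\R^{d-1}$ be its image under the elementary symmetric functions $(e_2,\dots,e_d)$. This map is injective on $\Sigma_0$, and it is open where the $x_i$ are distinct. So the boundary of $\Omega_\epsilon$ lies in the image of the boundary of $\Sigma_\epsilon$, and has measure zero.

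The number of points of the lattice $\prod_{j=2}^dn^{-j}\Z$ in $\Omega_\epsilon$ is thus $({\rm vol}\,\Omega_\epsilon+o(1))\,n^{D-1}$. Under $P\mapsto(a_j/n^j)_{j\geq2}$, the set $\cR_{n,d}$ corresponds to the lattice points of $\Omega_0$ with non-zero last coordinate. For a point of $\Omega_\epsilon$ we have $\sqrt{\theta_i}-\sqrt{\theta_{i+1}}\geq\epsilon\sqrt n/2$, so for fixed $\epsilon>0$ and large $n$ Theorem~\ref{uio} puts $P$ in $\cU_{n,d}$. Since $\cU_{n,d}\subseteq\cR_{n,d}$ \cite{stan} and ${\rm vol}\,\Omega_\epsilon\to{\rm vol}\,\Omega_0$ as $\epsilon\to0$, both sets have size asymptotic to $({\rm vol}\,\Omega_0)\,n^{D-1}$.

The Jacobian of $(e_1,\dots,e_d)$ is the Vandermonde determinant, so by homogeneity
$$\int_{x_1>\dots>x_d>0}\prod_{i<j}(x_i-x_j)\,e^{-\sum x_i}\,dx={\rm vol}\,\Omega_0\int_0^\infty s^{D-1}e^{-s}\,ds=(D-1)!\;{\rm vol}\,\Omega_0.$$
The Laguerre form of Selberg's integral \cite[Chapter 17]{mehta} evaluates the left side as
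$$\frac1{d!}\prod_{j=0}^{d-1}\frac{\Gamma(1+j/2)\,\Gamma(3/2+j/2)}{\Gamma(3/2)}=\frac1{d!}\prod_{j=0}^{d-1}\frac{(j+1)!}{2^j}.$$
Hence ${\rm vol}\,\Omega_0=\gamma_d$.
\end{proof}

\begin{coro}\label{dilate}
If $P$ is real-rooted, then $P(Nt)$ is the chain polynomial of a unit interval order for every sufficiently large integer $N$.
\end{coro}

\begin{proof}
Write $P$ as a product of irreducible integer polynomials with constant term $1$. Each factor is real-rooted with simple roots, so Theorem~\ref{uio} applies to it after the substitution $t\mapsto Nt$ with $N$ large. Placing the resulting orders far apart on the line multiplies their chain polynomials.
\end{proof}

\section{Obstructions}\label{obstructions}

We now show that the separation hypotheses cannot be removed. Throughout, we write $q(x)=x^dP(-1/x)=\prod(x-\theta_i)$.

\subsection{Unit interval orders}

In a unit interval order, a single path with two arrows forces the presence of many arrows. This accounts for the square roots in Theorem~\ref{uio}.

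\begin{lemma}\label{tridiagonal}
Let $P\in\cU_{n,d}$, and suppose that $\sum_i(\theta_i-N)^2\leq2N$ for some integer $N$. Then $P(t)=\det(1+tW)$ for a tridiagonal Hessenberg matrix $W$ with non-negative integer entries, and
\begin{equation}\label{trace}
\sum_i(w_{ii}-N)^2+2\sum_iw_{i,i+1}\leq2N.\end{equation}
\end{lemma}

\begin{proof}
Let $P=f_X$, where $X$ has position function $\pi$, and let $h(x)\in\{1,\dots,d\}$ be the size of the longest chain ending at $x$. Then $\pi(x)\leq\pi(y)$ implies $h(x)\leq h(y)$. If $h(z)\geq h(x)+2$, choose $y\prec z$ with $h(y)=h(z)-1$. Then $\pi(y)>\pi(x)$, and so $x\prec z$. Thus $h$ is a height function, and we take $W=W_h$. The left side of (\ref{trace}) is ${\rm tr}\,(W-N)^2=\sum(\theta_i-N)^2$, so (\ref{trace}) holds.

Let $m$ be the number of arrows of $Q_h$. Fix $i$ and put $s=|X_i|-N$. By (\ref{trace}), we have $m\leq N-s^2/2\leq N+s+1/2$, and hence $m\leq|X_i|$.

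Suppose there were a path $x\to y\to z$ with $y\in X_i$. Every $y'\in X_i$ with $\pi(y')\leq\pi(y)$ would receive an arrow from $x$, and every $y'\in X_i$ with $\pi(y')\geq\pi(y)$ would send an arrow to $z$. This would give $m\geq|X_i|+1$. So there is no such path, and $W$ is tridiagonal.
\end{proof}

\begin{propo}\label{sharp}
Let $d\geq5$. There is a $c>0$ such that for every large integer $N$ some $P\in\cR_{dN,d}$ satisfies $\sqrt{\theta_i}-\sqrt{\theta_{i+1}}\geq c$ for $1\leq i\leq d$, and lies in $\cP_{dN,d}$ but not in $\cU_{dN,d}$.
\end{propo}

\begin{proof}
Choose $c>0$ so that the set $\Omega$ of $\phi\in\R^d$ with $\sum\phi_i=0$, $\sum\phi_i^2<2$ and $\phi_i-\phi_{i+1}>3c$ for $i<d$ is non-empty. Its image under $(e_2,\dots,e_d)$ is open in $\R^{d-1}$. Therefore, for large $N$, the number of $\phi\in\Omega$ with $N^{j/2}e_j(\phi)\in\Z$ for all $j$ is at least a positive constant times $N^{(d-1)(d+2)/4}$.

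For each such $\phi$, the numbers $\theta_i=N+\sqrt N\phi_i$ are the inverse roots of a polynomial $P\in\cR_{dN,d}$. When $N$ is large, all these polynomials satisfy the stated inequalities, and they lie in $\cP_{dN,d}$ by Theorem~\ref{poset} with $M=2$.

Those that lie in $\cU_{dN,d}$ come from matrices as in Lemma~\ref{tridiagonal}, with trace $dN$. By (\ref{trace}), there are $O(N^{(d-1)/2})$ choices for the diagonal and $O(N^{d-1})$ for the superdiagonal. Since $3(d-1)/2<(d-1)(d+2)/4$ for $d\geq5$, there are too few such matrices.
\end{proof}

The lemma also gives explicit cubics.

\begin{example}\label{cubic}
Let $N\geq7$ and take three layers of size $N$. Give one element of the middle layer three incoming and two outgoing arrows, and give another one incoming and one outgoing arrow. Then $w_{12}=4$, $w_{23}=3$ and $w_{13}=7$, so
$$q(x)=g(x-N),\qquad g(y)=y^3-7y-7.$$
We have $g(-2)=g(-1)=g(3)=-1$, $g(-3/2)=1/8$ and $g(4)=29$. Hence $g$ has two roots in $(-2,-1)$ and one in $(3,4)$, and the chain polynomial is real-rooted. For $N=7$ it is $1+21t+140t^2+301t^3$.

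Suppose it came from a unit interval order. As $\sum(\theta_i-N)^2=14\leq2N$, Lemma~\ref{tridiagonal} would give
$$q(x)=(x-n_1)(x-n_2)(x-n_3)-\alpha(x-n_3)-\beta(x-n_1)$$
with integers $n_i$ and $\alpha,\beta\geq0$. By symmetry we may assume $n_1\leq n_3$, and then $q(n_1)\geq0\geq q(n_3)$. This is impossible, since $g$ is negative at every integer $y\leq3$ and positive at every integer $y\geq4$.
\end{example}

\subsection{Flag complexes and PBW algebras}

For the larger classes, the obstructions come quickly from classical extremal graph theory.

\begin{lemma}\label{graph}
If $1+a_1t+\dots+a_dt^d\in\cF_{n,d}\cup\cH_{n,d}$, then there is a $K_{d+1}$-free graph with $a_1$ vertices, $a_2$ edges and at most $a_3$ triangles.
\end{lemma}

\begin{proof}
For a flag complex, take its graph. For a PBW algebra, take a directed graph with $a_j$ walks on $j$ vertices for every $j\geq1$. It has no oriented cycles, since there are no walks on $d+1$ vertices, so the underlying graph is simple. Each clique of that graph is the vertex set of a walk, because an acyclic tournament is a linear order. Hence there are at most $a_j$ cliques of size $j$.
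\end{proof}

We shall use the following three results.

\begin{theorem}\label{facts}
\begin{enumerate}
\item {\rm (Rademacher, Erd\H{o}s; see \cite{erdos})} A graph with $n$ vertices and $\lfloor n^2/4\rfloor+1$ edges has at least $\lfloor n/2\rfloor$ triangles.
\item {\rm (Lov\'asz-Simonovits \cite{ls})} If $n$ is large and $1\leq k<n/2$, a graph with $n$ vertices and $\lfloor n^2/4\rfloor+k$ edges has at least $k\lfloor n/2\rfloor$ triangles.
\item {\rm (Brouwer \cite{brouwer})} If $N\geq3$, a $K_4$-free graph with $3N$ vertices and at least $3N^2-N+2$ edges is tripartite.
\end{enumerate}
\end{theorem}

Reflecting the cubic of Example~\ref{cubic} shows that in Theorem~\ref{poset} it is not enough for the inverse roots to be distinct, however close $M>1$ is to $1$.

\begin{propo}
For $N\geq9$, the real-rooted polynomial with
$$q(x)=(x-N)^3-7(x-N)+7$$
lies neither in $\cF_{3N,3}$ nor in $\cH_{3N,3}$.
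\end{propo}

\begin{proof}
We have $q(x)=-g(N-x)$ with $g$ as in Example~\ref{cubic}. So $q$ has three positive roots, and is positive at every integer $x\geq N$.

Here $a_1=3N$ and $a_2=3N^2-7$. By Theorem~\ref{facts}, a graph as in Lemma~\ref{graph} would be tripartite, say with parts of sizes $n_1\geq n_2\geq n_3$ and with $m$ edges missing between the parts. Each missing edge destroys at most $n_1$ triangles of the complete tripartite graph, so
$$a_3\geq n_1(n_2n_3-m)=n_1\big(a_2-n_1(a_1-n_1)\big).$$
This says that $q(n_1)\leq0$, which contradicts $n_1\geq N$.
\end{proof}

We finish by determining the degrees in which no hypothesis is needed.

\begin{theorem}\label{nonflag}
If $d\leq2$, then $\cU_{n,d}=\cR_{n,d}$ for all $n$. If $d\geq3$, then infinitely many real-rooted polynomials of degree $d$ are neither $f$-polynomials of flag complexes nor Hilbert series of PBW algebras. One such polynomial is $1+13t+43t^2+5t^3$.
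\end{theorem}

\begin{proof}
The case $d=1$ is clear. For $d=2$, real-rootedness means $1\leq a_2\leq\lfloor n^2/4\rfloor$. Let $r=\lceil n/2\rceil$ and place one element at $2+u/(r+1)$ for each $1\leq u\leq r$. An element placed at $2-v/(r+1)$, where $0\leq v\leq r$, lies below exactly $v$ of them. Placing the other $n-r$ elements at such points gives every value of $a_2$ up to $r(n-r)=\lfloor n^2/4\rfloor$.

Now let $d\geq3$. We look for real-rooted polynomials with
$$a_1=2a+1,\qquad a_2=a(a+1)+k,\qquad a_3=ka-1.$$
By Lemma~\ref{graph} and Theorem~\ref{facts}, such a polynomial belongs to neither class if $k=1$, or if $a$ is large and $1\leq k\leq a$. Put
$$q_0(x)=x^3-a_1x^2+a_2x-a_3=(x-a)\big(x(x-a-1)+k\big)+1,$$
so that $q_0(a+\frac12)=-\frac a4+\frac k2+\frac78$. For $a=6$ and $k=1$, the values of $q_0$ at $0$, $1$ and $13/2$ are $-5$, $26$ and $-1/8$. Thus $q_0$ has three positive roots, which gives the stated example.

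In general, choose distinct positive rational numbers $\rho_1,\dots,\rho_{d-2}$ with sum $1/4$. Let $a$ run through the positive multiples of $4$ for which all $a^2e_j(\rho)$ are integers. Take $k=a/4$, and $a_j=a^2e_{j-2}(\rho)$ for $4\leq j\leq d$.

As $a\to\infty$, the polynomial $q(x)/a^2$ converges coefficientwise to $\prod_i(x-\rho_i)$. So for large $a$ it has $d-2$ distinct roots in $(0,1)$, and $q(1)>0$. Since $e_2(\rho)\leq\frac12(\frac14)^2=\frac1{32}$, we also have
$$\frac{q(a+\frac12)}{(a+\frac12)^{d-3}}=\Big(-\frac18+e_2(\rho)\Big)a+O(1)<0$$
for large $a$. Hence $q$ has one further root in $(1,a+\frac12)$ and another beyond $a+\frac12$, and all its roots are real and positive.
\end{proof}

\end{document}
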